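# A short proof of East's theorem on principal one-sided ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** East described the five Green's relations on a principal left ideal $Sa$ of an arbitrary semigroup. We derive his theorem from a two-line lemma on monoid actions. The proof uses only the inclusion $TS^1T\subseteq T$ for $T=Sa$, so it applies to every bi-ideal. We also give short proofs of his accompanying theorems on regular elements, idempotents, inflation and rank.

## 1. Introduction

Let $S$ be a semigroup. We write $S^1=S\cup\{1\}$, where $1$ is a **new** identity even if $S$ already has one. This convention does not affect Green's relations. The symbols $\mathscr L,\mathscr R,\mathscr H,\mathscr D,\mathscr J$ and the classes $L_x,R_x,\dots$ refer to $S$. A superscript $T$ refers to a subsemigroup $T$. Ideals may be empty.

The central result of [2] is the following. We use the numbering of the arXiv version.

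**Theorem 1** (East [2, Theorem 3.8]). *Let $a\in S$ and $T=Sa$, and put*

$$P=\{x\in T: x\,\mathscr L\,ax\},\qquad P'=\{x\in T: x\,\mathscr J\,ax\},$$

$$P''=\{x\in S: x\in xT\},\qquad P'''=\{x\in S: x\in S^1xT\}.$$

*Then for every $x\in T$:*

1. *$L^T_x=L_x\cap P$ if $x\in P$, and $L^T_x=\{x\}$ otherwise.*
2. *$R^T_x=R_x\cap P''$ if $x\in P''$, and $R^T_x=\{x\}$ otherwise.*
3. *$H^T_x=H_x$ if $x\in P\cap P''$, and $H^T_x=\{x\}$ otherwise.*
4. *$D^T_x$ equals $D_x\cap P\cap P''$ if $x\in P\cap P''$, equals $R^T_x$ if $x\notin P$, and equals $L^T_x$ if $x\notin P''$.*
5. *$J^T_x=J_x\cap P'\cap P'''$ if $x\in P'\cap P'''$, and $J^T_x=D^T_x$ otherwise.*

### Previous work

East's proof is the only complete one known to me. It has a precursor in the work of Dolinka and East on variants [1, Lemma 3.1 and Proposition 3.2]. It treats $\mathscr L$, $\mathscr R$ and $\mathscr J$ by separate computations, and the longest is the one for $\mathscr J$. There, one inclusion uses six equations with twelve auxiliary multipliers. The other reduces nine cases to three, and checks membership of $P'$ and of $P'''$ in each.

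A *bi-ideal* of $S$ is a subset $T$ with $TS^1T\subseteq T$. In particular it is a subsemigroup. Miller [4, Lemma 2.4] later showed that the $\mathscr R$-preorders of $S$ and of a bi-ideal $T$ agree on elements having a local right identity in $T$. This and its dual give one inclusion in each of parts 1 and 2. His lemma does not treat $\mathscr D$ or $\mathscr J$.

### What is new

The proof below makes three simplifications.

- **One lemma serves $\mathscr L$, $\mathscr R$ and $\mathscr J$.** We state Miller's computation, with its converse, for an arbitrary monoid action. It then applies to the two-sided action too, because $T\times T$ is again a bi-ideal.
- **The sets $P'$ and $P'''$ are eliminated.** Their intersection is $\{x:x\in TxT\}$. With this description, one equation replaces the case analysis for $\mathscr J$.
- **The generator $a$ is eliminated.** The argument becomes left–right symmetric and proves a stronger statement, Theorem 3. This covers all left ideals, all right ideals and all subsemigroups $aSb$ at once.

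Section 2 is the whole proof of Theorem 1. Beyond the definitions, it uses only the standard fact $\mathscr D=\mathscr L\circ\mathscr R=\mathscr R\circ\mathscr L\subseteq\mathscr J$.

Sections 3–5 are not needed for Theorem 1. They reprove the companion results [2, Theorems 3.2, 3.13, 3.21, 3.27 and 3.30]. No result of [1], [2] or [4] is assumed. We do not revisit the inverse-monoid special case in [2], or its applications to transformation semigroups.

## 2. The proof

**Lemma 2.** *Let a monoid $N$ act on a set, and let $A\subseteq N$ satisfy $ANA\subseteq A$. For any points $x,y$,*

$$x\in Ay\ \text{ and }\ y\in Ax\quad\Longleftrightarrow\quad x\in Ax,\ \ y\in Ay\ \text{ and }\ Nx=Ny.$$

*Proof.* The left side gives $Nx=Ny$ and $x\in AAx\subseteq Ax$. The right side gives $x\in Ax\subseteq ANy\subseteq ANAy\subseteq Ay$. Now exchange $x$ and $y$. ∎

For a bi-ideal $T$ of $S$, define

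$$\Lambda=\{x\in S:x\in Tx\},\qquad \Gamma=\{x\in S:x\in xT\},\qquad C=\{x\in S:x\in TxT\},$$

and put $F=\Lambda\cap\Gamma$. Directly from the definitions,

$$\Lambda\text{ is a right ideal of }S,\qquad \Gamma\text{ is a left ideal of }S,\qquad F\subseteq C\subseteq T. \tag{1}$$

In particular, $\Lambda$ is a union of $\mathscr R$-classes and $\Gamma$ is a union of $\mathscr L$-classes.

**Theorem 3.** *Let $T$ be a bi-ideal of a semigroup $S$, and let $x\in T$.*

1. *$L^T_x=L_x\cap\Lambda\cap T$ if $x\in\Lambda$, and $L^T_x=\{x\}$ otherwise.*
2. *$R^T_x=R_x\cap\Gamma\cap T$ if $x\in\Gamma$, and $R^T_x=\{x\}$ otherwise.*
3. *$H^T_x=H_x$ if $x\in F$, and $H^T_x=\{x\}$ otherwise.*
4. *$D^T_x$ equals $D_x\cap F$ if $x\in F$, equals $R^T_x$ if $x\notin\Lambda$, and equals $L^T_x$ if $x\notin\Gamma$.*
5. *$J^T_x=J_x\cap C$ if $x\in C$, and $J^T_x=D^T_x$ otherwise.*

*Proof.* **Parts 1 and 2.** Distinct $x,y\in T$ are $\mathscr L^T$-related exactly when $x\in Ty$ and $y\in Tx$. By Lemma 2 with $N=S^1$ and $A=T$, this means that $x,y\in\Lambda$ and $x\,\mathscr L\,y$. Part 2 is dual.

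**Part 3.** Intersect the classes in parts 1 and 2. If $x\in F$, then $H_x\subseteq F\subseteq T$ by (1).

**Part 4.** If $x\notin\Lambda$, then $L^T_x=\{x\}$, so $D^T_x=R^T_x$. The case $x\notin\Gamma$ is dual.

Let $x\in F$. By (1) and parts 1 and 2, the set $F$ is a union of $\mathscr L^T$-classes and of $\mathscr R^T$-classes. Hence $D^T_x\subseteq D_x\cap F$. Conversely, if $y\in F$ and $x\,\mathscr R\,z\,\mathscr L\,y$, then $z\in\Lambda\cap\Gamma\subseteq T$ by (1). So $x\,\mathscr R^T z\,\mathscr L^T y$ by parts 1 and 2.

**Part 5.** Let $y\in J^T_x$, say $x=uyv$ and $y=sxt$ with $s,t,u,v\in T\cup\{1\}$.

If $x\notin C$, the equation $x=(us)x(tv)$ forces $u=s=1$ or $t=v=1$. Thus $y\,\mathscr R^T x$ or $y\,\mathscr L^T x$, and so $J^T_x=D^T_x$.

If $x\in C$, then $y=sxt\in TxT\subseteq TyT$, so $J^T_x\subseteq J_x\cap C$. The reverse inclusion is Lemma 2 with $A=T\times T$ and $N=S^1\times(S^1)^{\mathrm{op}}$, acting by $(p,q)\cdot z=pzq$. ∎

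*Proof of Theorem 1.* The left ideal $T=Sa$ is a bi-ideal, so it remains to identify the sets. Note that $(ua)^2\in T$ for every $u\in S^1$.

Clearly $\Lambda\cap T\subseteq P$. Equality holds because $x=uax$ implies $x=(ua)^2x$. Also $P''=\Gamma\subseteq T$, so $P\cap P''=F$.

Clearly $C\subseteq P'\cap P'''$. Conversely, let $x\in P'\cap P'''$. For some $u,v\in S^1$ we have $x=uaxv=(ua)^2xv^2\in TxS^1$. Hence $x\in S^1xT\subseteq S^1TxS^1T\subseteq TxT$. So $P'\cap P'''=C$. ∎

## 3. Regular elements

Write $\operatorname{Reg}(T)=\{x\in T:x\in xTx\}$.

**Proposition 4.** *For every bi-ideal $T$ we have $\operatorname{Reg}(T)=\operatorname{Reg}(S)\cap F$. In particular, $\operatorname{Reg}(Sa)=\operatorname{Reg}(S)\cap P$, which is* [2, Theorem 3.2].

*Proof.* The inclusion $\subseteq$ is clear. If $x\in\operatorname{Reg}(S)\cap F$, then $x\in xSx\subseteq xTSTx\subseteq xTx$. When $T=Sa$, every $x\in\operatorname{Reg}(S)\cap T$ lies in $xSx\subseteq xT$, so the condition $x\in\Gamma$ is automatic. ∎

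**Corollary 5.** *Suppose a bi-ideal $T$ is a regular semigroup or a monoid. Then all five Green's relations on $T$ are restrictions of those on $S$, and $T$ is a union of $\mathscr H$-classes of $S$.*

*Proof.* Here $F=C=T$. Apply Theorem 3. ∎

## 4. Idempotents and inflation

From now on $a$ is an idempotent, $T=Sa$ and $M=aSa$. The set $P=\Lambda\cap T$ is a bi-ideal of $S$ and a right ideal of $T$. It contains the monoid $M$ and the set $E(T)$ of idempotents of $T$.

For $x\in T$ write $\bar x=ax$. Since $xa=x$,

$$xy=x\bar y\qquad(x,y\in T). \tag{2}$$

So $x\mapsto\bar x$ is a homomorphism $T\to M$ fixing $M$ pointwise. Let $\varphi:P\to M$ be its restriction. Each $x\in P$ is a left multiple of $\bar x$, which gives the cancellation rule

$$\bar xw=\bar x\ \Longrightarrow\ xw=x\qquad(x\in P,\ w\in S). \tag{3}$$

Suppose that $a$ is *sandwich-regular*, meaning that $M\subseteq\operatorname{Reg}(S)$. For $x\in P$, choose $s\in S$ with $\bar xs\bar x=\bar x$. Then $x(sa)x=x$ by (3). With Proposition 4 this gives $P=\operatorname{Reg}(T)$. Each $x\in P$ has an inverse in $T$, which again lies in $\operatorname{Reg}(T)$, so $P$ is a regular semigroup.

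Corollary 5 now applies to both $P$ and $M$. Their Green's relations are therefore restrictions of those of $S$, and need no superscripts.

We use two textbook facts [3, §2.2]:

- If $x\,\mathscr L\,ax$, then $z\mapsto az$ is a bijection $H_x\to H_{ax}$ (Green's lemma).
- An $\mathscr H$-class is a group exactly when it contains an idempotent.

**Theorem 6** ([2, Theorems 3.13 and 3.21]). *Let $a$ be a sandwich-regular idempotent, and let $x\in P$.*

1. *$E(T)=\varphi^{-1}(E(M))$ and $\langle E(T)\rangle=\varphi^{-1}(\langle E(M)\rangle)$.*
2. *$\varphi$ maps $H_x$ bijectively onto $H_{\bar x}$. If either class is a group, then both are, and they are isomorphic.*
3. *Suppose $G=H_{\bar x}$ is a group with identity $e$. Then $B_e=\varphi^{-1}(e)$ is a left zero semigroup, and $\varphi^{-1}(G)$ is a left group isomorphic to $B_e\times G$, with set of idempotents $B_e$. Moreover, $|B_e|$ is the number of $\mathscr R$-classes of $P$ in $\varphi^{-1}(R_{\bar x}\cap M)$.*

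*Proof.* **Part 1.** The inclusions $\subseteq$ hold because $\varphi$ is a homomorphism. Let $z\in P$. If $\bar z$ is idempotent, then $\bar zz=\bar z$ by (2), so $z^2=z$ by (3). In general, regularity gives $z=fz=f\bar z$ for some $f\in E(T)$. So $z$ is a product of idempotents of $T$ whenever $\bar z\in\langle E(M)\rangle$.

**Part 2.** This follows from part 1 and the two textbook facts.

**Part 3.** By (3), $ze=z$ for all $z\in\varphi^{-1}(G)$. So for $b,c\in B_e$ and $g,h\in G$, equation (2) gives

$$bc=be=b,\qquad (bg)(ch)=b(gh).$$

Thus $(b,g)\mapsto bg$ is a homomorphism $B_e\times G\to\varphi^{-1}(G)$. It has the inverse $z\mapsto(z\bar z^{-1},\bar z)$, and the idempotents of $B_e\times G$ correspond to $B_e$.

Now let $z\in P$ with $\bar z\,\mathscr R\,e$, and choose $m\in M$ with $\bar zm=e$. Then $zm\in B_e$ and $\bar zmz=e\bar z=\bar z$. By (3), $zmz=z$, so $zm\,\mathscr R\,z$. Finally, if $b,c\in B_e$ are $\mathscr R$-related, then $c=bc=b$. So each of the $\mathscr R$-classes in question contains exactly one element of $B_e$. ∎

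## 5. Ranks

All generation is as a semigroup. We write $\operatorname{rank}$ and $\operatorname{idrank}$ for the least size of a generating set and of a generating set of idempotents. The relative rank $\operatorname{rank}(U:G)$ is the least size of a set $Y$ with $U=\langle G\cup Y\rangle$.

Put $B=\{b\in T:\bar b=a\}$ and $\rho=|B|$. By (2), the elements of $B$ are right identities of $T$, so they are idempotents and lie in $P$. Conversely, any right identity $b$ of $P$ satisfies $ab=a$. Thus $B=\varphi^{-1}(a)$ is the set of right identities of $P$. For sandwich-regular $a$, Theorem 6(3) shows that $\rho$ is the parameter of that name in [2].

East calls $P$ *RI-dominated* if each $w\in P$ lies in $bP^1$ for some $b\in B$. In that case $w=bw=b\bar w$.

**Theorem 7** ([2, Theorems 3.27 and 3.30], here without assuming sandwich-regularity). *Let $a$ be an idempotent.*

1. *If $M\setminus H_a$ is an ideal of $M$, then*
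$$\operatorname{rank}P\ge\operatorname{rank}(M:H_a)+\max(\rho,\operatorname{rank}H_a).$$
2. *We have*
$$\operatorname{rank}\langle E(T)\rangle\ge\operatorname{rank}\langle E(M)\rangle+\rho-1,$$
*and the same inequality holds for $\operatorname{idrank}$.*

*All three inequalities are equalities if $P$ is RI-dominated.*

*Proof.* Let $(W,U)$ be $(P,M)$ in part 1, and $(\langle E(T)\rangle,\langle E(M)\rangle)$ in part 2. In both cases $B\cup U\subseteq W\subseteq P$ and $\varphi(W)=U$. Let $G$ be the group of units of $U$.

In both cases $U\setminus G$ is an ideal of $U$. In part 1 this is the hypothesis, since $G=H_a$. In part 2, suppose $e_1\cdots e_k=a$ with $e_i\in E(M)$. Then $e_1=e_1a=e_1\cdots e_k=a$, and inductively every $e_i=a$. So $G=\{a\}$, its complement is an ideal, and every generating set of $U$ contains $a$.

By (2), $x_1x_2\cdots x_k=x_1\bar x_2\cdots\bar x_k$ for $x_i\in W$. Hence for $X\subseteq W$,

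$$\langle X\rangle=W\quad\Longleftrightarrow\quad\langle\bar X\rangle=U\ \text{ and }\ XU=W. \tag{4}$$

*Lower bound.* Let $X$ generate $W$, and put $X_0=\{x\in X:\bar x\in G\}$. Since $\bar X$ generates $U$, we have $|X\setminus X_0|\ge\operatorname{rank}(U:G)$. Since $U\setminus G$ is an ideal, $\bar X_0$ generates $G$.

By (4), each $b\in B$ equals $xu$ for some $x\in X$ and $u\in U$. Then $\bar xu=a$, so $x\in X_0$ and $b=x\bar x^{-1}$. Hence $|X_0|\ge\rho$, and

$$|X|\ge\operatorname{rank}(U:G)+\max(\rho,\operatorname{rank}G). \tag{5}$$

*Equality.* If $P$ is RI-dominated, then $W=BU$. Take an index set of size $\max(\rho,\operatorname{rank}G)$. Allowing repetitions, use it to list $B$ as $(b_i)$ and a generating set of $G$ as $(g_i)$. Choose $Y$ of least size with $U=\langle G\cup Y\rangle$, and put

$$X=\{b_ig_i\}_i\cup Y.$$

(This pairing is the usual way to generate a left group; compare [2, Lemma 2.2].) Then $\bar X=\{g_i\}_i\cup Y$ generates $U$, and $XU\supseteq\bigcup_i b_ig_iU=BU=W$. By (4), $X$ generates $W$, and it attains the bound (5).

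This proves part 1. In part 2, the right side of (5) is $\operatorname{rank}U-1+\rho$, as required. The same argument applies to $\operatorname{idrank}$. In the lower bound, $\bar X$ consists of idempotents whenever $X$ does. In the construction every $g_i=a$, so $X=B\cup Y$ consists of idempotents whenever $Y$ does. ∎

The corresponding theorems for principal right ideals [2, Section 4] follow by reversing the multiplication.
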